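\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\calo}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hb}{\mathsf{b}}
\newcommand{\ad}{\operatorname{\mathsf{ad}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ct}{\mathbin{\lrcorner}}

\title{The Frobenius map for non-central quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

A commutative algebra $A$ in characteristic $p$ contains the
subalgebra $A^p$ of $p$-th powers. When $A$ moves in a smooth family,
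$A^p$ moves with it, and it depends only on the $p$-th powers of the
parameters. This paper is about what remains of these facts when the
family is non-commutative.

R.~Bezrukavnikov and D.~Kaledin \cite{BK} studied those quantizations
of a symplectic manifold $\langle X,\Omega\rangle$ in which the $p$-th
powers stay central, and their theory was carried much further in
\cite{BV}, \cite{Mu} and \cite{BKTV}. Such quantizations can only exist
when the Cartier operator annihilates $\Omega$. This leaves out
ordinary abelian varieties, ordinary $K3$ surfaces, and even the torus
with the form $\dlog x\wedge\dlog y$. As a foundation for a theory
covering these cases, \cite[Conjecture 1.25]{BK} predicts that $A^p$
always extends to a canonical flat subalgebra, in general neither
central nor commutative, and that this subalgebra is defined over the
$p$-th powers of the parameters. The example to keep in mind is the
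subalgebra generated by $x^{\pm p}$, $y^{\pm p}$ in the quantum torus
$xy=(1+h)yx$. Similar subalgebras in Iwasawa algebras were exploited in
\cite{AWZ} under the name of Frobenius pairs. We know of no earlier
results on the conjecture itself.

\medskip

We show that the conjecture is false in general. We then determine what
is true for the manifolds which motivated it: those for which the
Cartier image $C(\Omega)$ is non-degenerate. We call them {\em
ordinary}. For an {\em arbitrary} quantization of an ordinary
symplectic manifold, the predicted subalgebra exists locally in the
\'etale topology, and it is locally defined over $k[[h^p]]$. It is not
unique. Up to local conjugation, choosing it is the same as choosing a
splitting of the Cartier operator compatible with $\Omega$, that is, a
certain lifting of $X$ and of its Frobenius map modulo $p^2$. Thus a
question posed entirely in characteristic $p$ has an answer in mixed
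characteristic. If $X$ is projective, the subalgebra exists globally
exactly when $X$ is an \'etale quotient of an abelian variety, and it is
then unique.

The hardest point is the descent to $k[[h^p]]$. In the commutative case,
descent reflects the vanishing of the differential of the Frobenius map.
We replace this by the vanishing of a restriction map on second
Hochschild cohomology, and to prove it, we have to use all the iterates
of the Cartier operator at once.

Several ingredients are borrowed. Over a single point, our Darboux
Theorem is a case of the known classification of symplectic forms on
truncated polynomial algebras, see \cite{Sk}. Splittings of the Cartier
operator are studied in \cite{DI} and \cite{MS}. Normalizing a
star-product order by order, and lifting $h\,d/dh$ to a derivation, are
familiar devices in characteristic $0$, see e.g.\ \cite{DWL}. Our
decomposition of the Hochschild complex is modelled on that of the
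$q$-de Rham complex of a torus \cite{Sc}.

We should say what is not done. We do not construct or classify
quantizations, so this is only a part of the general theory asked for in
\cite{BK}. We treat one-parameter deformations only, and we prove no
existence result for degenerate $C(\Omega)$.

\medskip

Section~1 contains the definitions, all the main statements and two
short proofs. Section~2 deals with symplectic geometry. In Section~3 we
construct the subalgebras locally, compare them, and prove descent.
Section~4 contains the global results and the counterexample.

\section{Statements and definitions.}

\subsection{Definitions.}
We work over an algebraically closed field $k$ of characteristic $p>2$.
A {\em manifold} is a smooth connected variety over $k$. A {\em
quantization} of a reduced commutative $k$-algebra $A$ is an
$h$-adically complete associative $k[[h]]$-algebra $D$ without
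$h$-torsion, with an isomorphism $D/h\cong A$. A quantization $\calo_h$
of a manifold $X$ is a sheaf of such algebras with
$\calo_h/h\cong\calo_X$. The Poisson bracket is defined by
$[a,b]=h\{a,b\}\bmod h^2$, and $H_a=\{a,-\}$. For a symplectic manifold,
we require that $H_a\ct\Omega=da$.

We use freely the identity $\ad(a^p)=(\ad a)^p$ and the Jacobson
formula, by which $(a+b)^p-a^p-b^p$ is a combination of commutators of
length $p$ in $a$ and $b$. In particular, $a\mapsto a^p$ is additive on
$D/h^{p-1}$.

\begin{lemma}\label{tau}
For $N\geq 2n$, the formula $\tau(a^{p^N})=\tilde a^{p^N}$, where
$\tilde a\in D$ is any lifting of $a\in A$, defines an algebra map $\tau$
from $A^{p^N}$ to the center of $D/h^n$.
\end{lemma}

\begin{proof}
By the Jacobson formula, $u=v\bmod h^m$, $m\geq1$, implies
$u^p=v^p\bmod h^{m+1}$. Hence $\tau$ is well-defined. For $a,b\in D$, the
elements $a^{p^n}$, $b^{p^n}$ are central modulo $h^n$. Modulo $h$, their
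sum is $(a+b)^{p^n}$ and their product is $(ab)^{p^n}$. It remains to
raise these two congruences to the power $p^{N-n}$.
\end{proof}

\begin{defn}\label{fr.defn}
A {\em Frobenius subalgebra} in $D$ is a closed $k[[h]]$-subalgebra
$S\subset D$ such that
\begin{enumerate}
\item[(a)] $S\cap hD=hS$, and $S/h=A^p\subset A$;
\item[(b)] $a^p\in S+h^{p-1}D$ for every $a\in D$.
\end{enumerate}
We say that $S$ {\em descends} if $S=S^0\otimes_{k[[h^p]]}k[[h]]$ for a
$k[[h^p]]$-subalgebra $S^0\subset S$. A Frobenius subalgebra in $\calo_h$
is a subsheaf which is a Frobenius subalgebra on every open affine
subset.
\end{defn}

By (a) and (b), the image of $S$ in $D/h^{p-1}$ is the $k[h]$-span of the
$p$-th powers. Since $[a^p,D]\subset h^pD$ and
$[a^p,b^p]=(\ad a)^{p-1}[a,b^p]$, we get
\begin{equation}\label{est}
[S,D]\subset h^pD,\qquad [S,S]\subset h^{2p-1}S.
\end{equation}

Both notions are compatible with base change. Let $A$ be smooth, and let
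$A_1$ be \'etale over $A$, or a completion of $A$ at a closed point. Then
$A_1=A\otimes_{A^{p^N}}A_1^{p^N}$. For $N>2n$, the image of $\tau$ lies in
$S/h^n$. Tensoring $S/h^n\subset D/h^n$ with $A_1^{p^N}$ over $A^{p^N}$ and
passing to the limit, we obtain a quantization of $A_1$ with a Frobenius
subalgebra. In particular, $\calo_h/h^n$ and $S/h^n$ are coherent sheaves
of $\calo_X^{p^N}$-modules, and we may treat them as \'etale sheaves.

\subsection{The conjecture.}
For the base $k[[h]]$, \cite[Conjecture 1.25]{BK} asks for a canonical
subalgebra which satisfies (a) and descends. It is proposed there as an
extension of \cite[Lemma 1.3]{BK}, which solves the problem modulo
$h^{p-1}$ by taking $p$-th powers. Our condition (b) says that $S$ extends
this solution. The requirement of being canonical is easily disposed of.

\begin{lemma}\label{noncan}
Let $D$ be a quantization of an affine symplectic manifold $\Spec A$. If
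a $k[[h]]$-subalgebra $S\subset D$ satisfies {\rm (a)} and is stable under
inner automorphisms, then $S$ is central and $C(\Omega)=0$.
\end{lemma}

\begin{proof}
Assume that $s\in S$ is not central, and let $v=h^{-e}\ad s\bmod h$ be the
leading term of $\ad s$, a non-zero derivation of $A$. For $u=1+ha$ we
have $usu^{-1}-s=-h^{e+1}v(a)\bmod h^{e+2}$, so that $v(A)\subset A^p$. If
$v(a)\neq0$, then $a=v(a^2)/2v(a)$ is a ratio of $p$-th powers, whence
$v(a)=0$. Therefore $S$ is central. By \cite[Theorem 1.11]{BK}, if $A^p$
lifts to the center of $D$, then $C(\Omega)=0$.
\end{proof}

Thus already the quantum torus has no canonical subalgebra of this kind,
and the real question is that of existence. For general Poisson
brackets, this fails too.

\begin{theorem}\label{counter}
Let $\g$ be the free nilpotent Lie algebra of class $2p$ on three
generators. The quantization of the affine space $\g^*$ given by the
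enveloping algebra of $\g$ has no Frobenius subalgebra, even on an \'etale
or formal neighborhood of the origin.
\end{theorem}

This is proved in Subsection~\ref{counter.sub}.

\subsection{Ordinary symplectic manifolds.}
For a manifold $X$, let $X'$ be $X$ with the structure sheaf $\calo_X^p$.
The isomorphism $f\mapsto f^p$ takes a form $\alpha$ on $X$ to a form on
$X'$ which we denote by $\alpha'$. Let $B^i\subset Z^i\subset\Omega^i_X$ be
the sheaves of exact and closed forms. The Cartier operator
$C:Z^i\to\Omega^i_{X'}$ is $\calo_X^p$-linear, multiplicative and
surjective, with kernel $B^i$. It follows that $B^i$ and $Z^i$ are vector
bundles on $X'$ whose formation commutes with passing to fibers. A closed
$1$-form $\alpha$ is locally of the form $\dlog u$ if and only if
$C(\alpha)=\alpha'$ (see \cite[III, Proposition 4.14]{Mi}).

\begin{defn}
A symplectic manifold $\langle X,\Omega\rangle$ is {\em ordinary} if the
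$2$-form $C(\Omega)$ on $X'$ is non-degenerate. A {\em symplectic
splitting} is an $\calo_X^p$-linear section $\xi:\Omega^1_{X'}\to Z^1$ of the
Cartier operator such that
$$
(\Lambda^2\xi)(C(\Omega))=\Omega.
$$
\end{defn}

For abelian varieties and $K3$ surfaces, the word ``ordinary'' has its
usual meaning. The condition $C(\Omega)=\Omega'$ singled out in
\cite[Remark 1.14]{BK} implies ours. Sections of the Cartier operator
correspond to liftings of $X$ with its Frobenius map to $W_2(k)$
(\cite{DI}, \cite[Appendix]{MS}); we do not use this in the proofs.

A {\em toric chart} on an affine symplectic manifold $\Spec A$ is a
collection of invertible functions $x_1,\dots,x_r$ such that the forms
$\dlog x_i$ are a basis of $\Omega^1_A$, and
$$
\Omega=\sum c_{ij}\dlog x_i\wedge\dlog x_j,\qquad c_{ij}\in A^p.
$$
A toric chart defines a symplectic splitting by
$\xi((\dlog x_i)')=\dlog x_i$. Here is our Darboux Theorem; the proof is
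in Subsection~\ref{darboux.sub}.

\begin{prop}\label{darboux}
On an ordinary symplectic manifold, symplectic splittings exist \'etale
locally, and each of them comes \'etale locally from a toric chart.
\end{prop}

\subsection{Quantizations.}
In the following three theorems, $\langle X,\Omega\rangle$ is an ordinary
symplectic manifold, and $\calo_h$ is any quantization of it.

\begin{theorem}\label{local}
Every Frobenius subalgebra $S\subset\calo_h$ defines a symplectic splitting
$\xi_S$. \'Etale locally, every symplectic splitting arises in this way.
We have $\xi_S=\xi_{S_1}$ if and only if $S$ and $S_1$ are \'etale locally
conjugate by an invertible section of $\calo_h$. In particular, Frobenius
subalgebras exist \'etale locally.
\end{theorem}

\begin{theorem}\label{descent}
Every Frobenius subalgebra $S\subset\calo_h$ descends \'etale locally.
Moreover, $[S,S]\subset h^{p^2}S$, and $h^{-p^2}[-,-]$ induces a
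non-degenerate Poisson bracket on $X'$.
\end{theorem}

These are proved in Subsections~\ref{comp.sub} and~\ref{descent.sub}. It
is suggested at the end of \cite[Section 1]{BK} that the condition
$C(\Omega)=\Omega'$ should correspond to quantizations with
$S^0\cong\calo_h$, the parameter $h^p$ going to $h$. By
Theorem~\ref{descent} this never happens, since $S^0$ is commutative
modulo the $p$-th power of its parameter.

\begin{theorem}\label{global}
\begin{enumerate}
\item[\rm(i)] If $H^1(X,\calo_X/\calo_X^p)=0$, for example if $X$ is affine,
then every symplectic splitting on $X$ comes from a Frobenius subalgebra
defined on the whole of $X$. If $H^0(X,\calo_X/\calo_X^p)=0$, then it comes
from at most one.
\item[\rm(ii)] Assume that $X$ is projective. Then $\calo_h$ contains a
Frobenius subalgebra if and only if $X$ has a Galois \'etale cover by an
ordinary abelian variety. In this case the subalgebra is unique.
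\end{enumerate}
\end{theorem}

The proof is in Subsection~\ref{global.sub}. For instance, on an ordinary
$K3$ surface the local subalgebras can never be glued together.

\section{Poisson structures.}

\subsection{The Darboux Theorem.}\label{darboux.sub}

\begin{proof}[Proof of Proposition~\ref{darboux}]
Sections of $C:Z^1\to\Omega^1_{X'}$ are parametrized by an affine bundle
$Y\to X'$. The formula $\Phi(\xi)=\Omega-(\Lambda^2\xi)(C(\Omega))$ defines
a map over $X'$ from $Y$ to the total space of $B^2$. For the first claim,
it suffices to show that $\Phi^{-1}(0)\to X'$ is smooth and surjective.

Fix a closed point of $X'$. The fiber of $X$ over it is the spectrum of
$R=k[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)$; let $\m\subset R$ be the maximal
ideal. Choose a basis $e_i$ of the fiber of $\Omega^1_{X'}$, and write
$C(\Omega)=\sum c_{ij}e_i\wedge e_j$ with $c$ skew-symmetric and
invertible. A point in the fiber of $Y$ is a collection of closed forms
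$\xi_i\in\Omega^1_R$ with $C(\xi_i)=e_i$. Replacing $\xi_i$ with
$\xi_i+dg_i$ subtracts from $\Phi$ the form
\begin{equation}\label{var}
2\,d\Bigl(\sum c_{ij}g_i\xi_j\Bigr)+\sum c_{ij}\,dg_i\wedge dg_j.
\end{equation}
If $\Phi(\xi)=0\bmod\m$, then the $\xi_j$ are a basis of $\Omega^1_R$,
because $\Omega$ is non-degenerate. By \eqref{var}, the differential of
$\Phi$ along the fiber is then surjective. This proves smoothness.

To find a zero of $\Phi$ in the fiber, note that linear functions $g_i$
allow us to prescribe the $\xi_i$ modulo $\m$. All symplectic forms on a
vector space are equivalent, so we can achieve $\Phi(\xi)=0\bmod\m$.
Assume that $\Phi(\xi)=0\bmod\m^l$, $l\geq1$. Since $\Phi(\xi)$ is exact
and $R$ is graded, $\Phi(\xi)=d\eta$ with $\eta\in\m^{l+1}\Omega^1_R$. Write
$\eta=2\sum c_{ij}g_i\xi_j$ with $g_i\in\m^{l+1}$. By \eqref{var}, adding
$dg_i$ to $\xi_i$ makes $\Phi$ vanish modulo $\m^{2l}$. Since $\m$ is
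nilpotent, the process terminates.

Now let $\xi$ be a symplectic splitting. As above, it takes a basis of
$\Omega^1_{X'}$ to a basis of $\Omega^1_X$. Therefore the $p$-linear
endomorphism $\alpha\mapsto\xi(\alpha)'$ of $\Omega^1_{X'}$ takes a basis to a
basis. A vector bundle with such an endomorphism has, \'etale locally, a
basis $\alpha_i$ of fixed sections (\cite[Proposition 4.1.1]{Ka}). The
closed forms $\eta_i=\xi(\alpha_i)$ satisfy $C(\eta_i)=\alpha_i=\eta_i'$, so
that locally $\eta_i=\dlog x_i$. The functions $x_i$ are the required
chart.
\end{proof}

\subsection{Toric charts.}\label{chart.sub}
Assume given a toric chart on $\Spec A$. Put
$\theta_i=x_i\,\partial/\partial x_i$, $X_i=x_i^p$ and $\Gamma=(\Z/p\Z)^r$.
The algebra $A$ is $\Gamma$-graded,
$$
A=\bigoplus_{\gamma\in\Gamma}A_\gamma,\qquad A_\gamma=A^px^\gamma,
$$
and $\theta_i$ acts on $A_\gamma$ by $\gamma_i$. Let $A_+$ be the sum of
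the $A_\gamma$ with $\gamma\neq0$. We give degree $0$ to $\theta_i$ and to
$\dlog x_i$. The bracket
$$
\{f,g\}=\sum\pi_{ij}\theta_i(f)\theta_j(g),\qquad (\pi_{ij})\in GL_r(A^p),
$$
is homogeneous. Let $\Lambda$ be the exterior algebra over $\Z/p\Z$ on the
$\theta_i$. Up to sign, the Poisson differential $[\pi,-]$ on the space
$A\otimes\Lambda$ of polyvector fields is
$$
\partial(f\otimes w)=H_f\wedge w.
$$
On $A_\gamma\otimes\Lambda$, this is exterior multiplication by
$\sum\gamma_i\pi_{ij}\theta_j$, which vanishes nowhere if $\gamma\neq0$.
Therefore {\em the Poisson complex is acyclic in every degree
$\gamma\neq0$}. The same is true for the de Rham complex.

The vector field $\sum_j\pi_{ij}\theta_j$ annihilates $x_i$ and $A^p$, the
$\theta_j$ commute, and $\theta_j^p=\theta_j$. Hence
\begin{equation}\label{Hp}
H_{x_i}^p=X_i\sum_j\pi_{ij}^p\theta_j.
\end{equation}
These vector fields commute, and they form a basis of the $A^p$-module of
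vector fields of degree $0$.

\subsection{The splitting of a Frobenius subalgebra.}\label{split.sub}
Let $S\subset D$ be a Frobenius subalgebra in a quantization of an
ordinary symplectic manifold $\Spec A$. By \eqref{est}, every $s\in S$
defines a Poisson vector field
$$
V_s=h^{-p}\ad s\mod h.
$$
It depends only on $s\bmod h$, and $s\mapsto V_s$ is a derivation of $A^p$
with values in vector fields. If $s=a^p+h^{p-1}b$, then
\begin{equation}\label{V}
V_s=H_a^p+H_b.
\end{equation}
We obtain an $A^p$-linear map $\beta:\Omega^1_{X'}\to Z^1$ with
$\beta((da)')=V_{a^p}\ct\Omega$. By \eqref{V}, the composition $C\beta$
sends $(da)'$ to $C(H_a^p\ct\Omega)$, so it does not depend on $S$. It is
invertible: this can be checked in a toric chart, where it follows from
\eqref{Hp}. We define
$$
\xi_S=\beta\circ(C\beta)^{-1}.
$$
This is a section of $C$. Note that $\xi_S$ and the map $s\mapsto V_s$
determine each other, and that both depend only on the image of $S$ in
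$D/h^p$. By \eqref{est}, conjugation does not change this image.

\begin{lemma}
The splitting $\xi_S$ is symplectic.
\end{lemma}

\begin{proof}
By \eqref{est}, $\ad[s,t]$ is divisible by $h^{3p-1}$ for $s,t\in S$.
Therefore $[V_s,V_t]=0$. Since both fields preserve $\Omega$, this means
that $d\,\Omega(V_s,V_t)=0$, that is, $\Omega(V_s,V_t)\in A^p$.

Let $\alpha_i$ be a local basis of $\Omega^1_{X'}$, and write
$\eta_i=\xi_S(\alpha_i)=v_i\ct\Omega$. The $v_i$ are $A^p$-linear
combinations of the $V_s$, so that $\Omega(v_i,v_j)\in A^p$. Since
$C(\eta_1\wedge\dots\wedge\eta_r)\neq0$, the $\eta_i$ form a basis at the
generic point. There we have $\Omega=\sum c_{ij}\eta_i\wedge\eta_j$, where
$c$ is a constant multiple of the inverse of the matrix
$\Omega(v_i,v_j)$. Thus the $c_{ij}$ are $p$-th powers, and
$C(\Omega)=\sum c_{ij}\alpha_i\wedge\alpha_j$. This proves the claim at the
generic point, hence everywhere.
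\end{proof}

\section{Local theory.}

In this section we fix a toric chart on $\Spec A$ and a quantization $D$,
and we keep the notation of Subsection~\ref{chart.sub}.

\subsection{Gradings.}

\begin{prop}\label{grading}
The grading on $A$ lifts to a $k[[h]]$-algebra grading
$D=\bigoplus_{\gamma\in\Gamma}D_\gamma$. For any such lifting, $S=D_0$ is a
Frobenius subalgebra, and $\xi_S$ is the splitting defined by the chart.
\end{prop}

\begin{proof}
Identify $D$ with $A[[h]]$, and write the product as $\sum h^m\mu_m$. Since
$\Gamma$ is finite, every multilinear map on $A$ is the sum of its
homogeneous components. Assume that $\mu_i$ has degree $0$ for $i<m$, and
let $\nu$ be the sum of the components of $\mu_m$ of non-zero degree. By
associativity, $\nu$ is a Hochschild cocycle on $A$. Hence
$\nu^-(a,b)=\nu(a,b)-\nu(b,a)$ is a bivector field.

If $m=1$, then $\nu^-=0$, because the bracket is homogeneous. If
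$m\geq2$, the coefficient of $h^{m+1}$ in the Jacobi identity for the
commutator gives $[\pi,\nu^-]=0$. By acyclicity, there is a vector field
$v$ such that
$$
\nu^-(a,b)=v\{a,b\}-\{va,b\}-\{a,vb\}.
$$
Replace the product with $g^{-1}(ga\cdot gb)$, where $g=1+h^{m-1}v$. This
does not change the product modulo $h^m$, and it subtracts $h^m\nu^-$ from
the commutator modulo $h^{m+1}$.

We may therefore assume that $\nu$ is symmetric. Since $A$ is smooth,
$\nu$ is then a coboundary, and it is removed by a transformation of the
form $1+h^m\varphi$. The composition of all these transformations
converges, and it makes the product homogeneous.

Condition (a) for $D_0$ is obvious. Condition (b) holds because the
$p$-th power of a homogeneous element lies in $D_0$, and $p$-th powers
are additive modulo $h^{p-1}$. Taking a homogeneous lifting of $x_i$, we
see that $V_{X_i}=H_{x_i}^p$. By \eqref{Hp}, the image of $\xi_S$ is
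spanned over $A^p$ by the $\dlog x_i$, which proves the last claim.
\end{proof}

We fix such a grading and put $S=D_0$,
$D_+=\bigoplus_{\gamma\neq0}D_\gamma$. We denote again by $\theta_i$ the
derivation of $D$ which acts on $D_\gamma$ by $\gamma_i$. A derivation of
$A^p$ is determined by its values on the $X_i$, so \eqref{Hp} gives
\begin{equation}\label{Vf}
V_{f^p}=\sum_j\Bigl(\sum_i\pi_{ij}\theta_i(f)\Bigr)^p\theta_j,
\qquad f\in A.
\end{equation}
The grading extends to every \'etale $A$-algebra, since the image of $\tau$
has degree $0$.

\subsection{Comparison of subalgebras.}\label{comp.sub}
Assume that two Frobenius subalgebras $S_1$, $S_2$ have the same image in
$D/h^m$. Lift $f\in A^p$ to elements $s_1\in S_1$, $s_2\in S_2$ congruent
modulo $h^m$, and send $f$ to the class of $h^{-m}(s_2-s_1)$. This gives a
well-defined map $A^p\to A/A^p$ which we call the {\em difference} of $S_2$
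and $S_1$ in order $m$. Differences are additive, and the difference
vanishes if and only if $S_1=S_2\bmod h^{m+1}$.

\begin{lemma}\label{compare}
Let $S_1\subset D$ be a Frobenius subalgebra with $\xi_{S_1}=\xi_S$.
\begin{enumerate}
\item[\rm(i)] We have $S_1=S\bmod h^p$.
\item[\rm(ii)] If $S_1=S\bmod h^m$, $m\geq p$, then their difference is
$s\mapsto V_s(g)$ for a unique $g\in A/A^p$.
\item[\rm(iii)] For $m>p$, every $g$ arises in this way from
$S_1=uSu^{-1}$ with $u=1\bmod h^{m-p}$. For $m=p$, it arises from a
conjugate of $S$ after an \'etale covering.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $a\in D$, choose $a^p+h^{p-1}b\in S$ and $a^p+h^{p-1}b_1\in S_1$. By
\eqref{V}, $H_b=H_{b_1}$, so that $b-b_1\in S+hD$. Elements of this form
topologically span $S$ and $S_1$ over $k[[h]]$, and the claim follows.

(ii) We have $S_1=\{s+h^m\psi(s)\mid s\in S\}$ for a $k[[h]]$-linear map
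$\psi:S\to D_+$. The difference is $\psi\bmod h$, where we identify $A/A^p$
with $A_+$. Since $S_1$ is closed under multiplication, $\psi\bmod h$ is a
derivation of $A^p$. Next,
$$
[s+h^m\psi(s),t+h^m\psi(t)]=[s,t]+h^m\bigl([s,\psi(t)]-[t,\psi(s)]\bigr)
\mod h^{2m+1}.
$$
The component of degree $0$ of this commutator is divisible by
$h^{2p-1}$. The commutator lies in $S_1$, so its component in $D_+$ is
divisible by $h^{m+2p-1}$. Both $2m+1$ and $m+2p-1$ exceed $m+p$, and the
coefficient of $h^{m+p}$ gives
$$
V_s(\psi(t))=V_t(\psi(s))\quad\text{in }A.
$$
The fields $V_{X_i}$ form a commuting frame of degree $0$. Therefore the
$1$-form which takes the value $\psi(X_i)$ on $V_{X_i}$ is closed and has
no component of degree $0$. It equals $dg$ for a unique $g\in A_+$, and
then $\psi(s)=V_s(g)$ for all $s\in A^p$.

(iii) We have $usu^{-1}=s-[s,u]u^{-1}$. For $m>p$, lift $g$ to $D$ and take
$u=1-h^{m-p}g$. For $m=p$, solve the equations $e_i^p-e_i=\theta_i(g)$ on an
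\'etale covering. The closed form
$$
\alpha=-dg+\sum e_i^p\dlog x_i=\sum e_i\dlog x_i
$$
satisfies $C(\alpha)=\alpha'$, so that locally $\alpha=\dlog u$. Lift $u$ to
$D$. The difference is $-V_s(u)/u$, and this equals $V_s(g)$ modulo $A^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The splitting $\xi_S$ was constructed in Subsection~\ref{split.sub}, and we
saw that conjugation preserves it. Local existence follows from
Propositions~\ref{darboux} and~\ref{grading}. It remains to show that
$S_1$ as in Lemma~\ref{compare} is locally conjugate to $S=D_0$. After an
\'etale covering and a conjugation, the Lemma gives $S_1=S\bmod h^{p+1}$.
For every $m>p$, a further conjugation by an element of $1+h^{m-p}D$
improves the congruence from $h^m$ to $h^{m+1}$. The product of these
elements converges.
\end{proof}

\subsection{Hochschild cocycles.}
Let $P^n$ be the module of $k[[h]]$-multilinear maps $D^n\to D$ of degree
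$0$, with the Hochschild differential $\hb$ and the cup product. Such maps
restrict to Hochschild cochains of the algebra $S$. The following is our
substitute for the identity $d(f^p)=0$.

\begin{prop}\label{vanish}
The restriction to $S$ of any cocycle $c\in P^2$ is a coboundary.
\end{prop}

The idea is that every cup product ending with some $\theta_i$ vanishes on
$S$, and that $c$ can be approximated by such products up to coboundaries.
We now construct the approximations.

Choose a graded identification $D=A[[h]]$. Then
$P^n=\overline P{}^n[[h]]$, where $\overline P$ is the part of degree $0$ of
the Hochschild complex of $A$. By \cite{HKR}, the Hochschild cohomology
algebra of the smooth algebra $A$ is the exterior algebra on its
derivations. Thus the cohomology of $\overline P$ is
$$
H=A^p\otimes\Lambda.
$$
For $I=\{i_1<\dots<i_n\}$, we write $\theta_I$ both for the monomial in
$\Lambda$ and for the cocycle $\theta_{i_1}\cup\dots\cup\theta_{i_n}$.

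For $l\geq1$, put $E_l=A^{p^l}\otimes\Lambda$. Raising the coefficients to
the power $p^l$ is a semilinear bijection $A\otimes\Lambda\to E_l$, and it
transforms $\partial$ into a $k$-linear differential $\partial_l$. In each
term of the acyclic complex $A_+\otimes\Lambda$, choose a $k$-linear
complement to the cocycles, and let $K_l\subset E_l$ be the image of the
sum of these complements. Then $\partial_l$ is injective on $K_l$, and
$E_l=K_l\oplus\partial_lK_l\oplus E_{l+1}$. Hence for every $j\geq1$,
\begin{equation}\label{levels}
H=\bigoplus_{1\leq l<j}(K_l\oplus\partial_lK_l)\oplus E_j.
\end{equation}

Define a $k$-linear map $\lambda_l:A^{p^l}\to S$ by sending each element
$f^{p^l}$ of some basis to $s^{p^{l-1}}$, where $s\in S$ lifts $f^p$. Since
$\ad(s^{p^{l-1}})=h^{p^l}(h^{-p}\ad s)^{p^{l-1}}$, the operator
$$
\delta_l(a)=h^{-p^l}\ad\lambda_l(a),\qquad a\in A^{p^l},
$$
is a well-defined derivation of $D$ of degree $0$. By \eqref{Vf}, its
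reduction modulo $h$ is the vector field $\partial_l(a)$.

\begin{lemma}\label{approx}
For every $n\geq1$ and all sufficiently large $j$, the following holds. If
$a\in A^{p^j}$ and $\partial_j(a)=\sum c_i\theta_i$, then
$$
\lambda_j(a)=\tau(a),\qquad\delta_j(a)=\sum\tau(c_i)\theta_i\mod h^n.
$$
\end{lemma}

\begin{proof}
We may assume that $a$ is an element of the chosen basis, and
$\lambda_j(a)=s^{p^{j-1}}$. The first equality is the definition of $\tau$.
Let $\delta=h^{-p}\ad s$, so that $\delta=\sum v_i\theta_i\bmod h$ with
$v_i\in A^p$ and $c_i=v_i^{p^{j-1}}$. Put $M=2n+1$, and consider on $D/h^n$
the operators
$$
\delta^{p^M}\quad\text{and}\quad w=\sum\tau\bigl(v_i^{p^M}\bigr)\theta_i.
$$
They agree modulo $h$. They also commute: the derivation $\delta^{p^M}$ has
degree $0$, so it commutes with the $\theta_i$, and it annihilates the
coefficients of $w$, which are $p$-th powers of central elements.
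Therefore their $p^e$-th powers coincide as soon as $p^e\geq n$. Finally,
$w^{p^e}=\sum\tau(v_i^{p^{M+e}})\theta_i$. Take $e=j-1-M$.
\end{proof}

Extend $\lambda_l$ to a map $E_l\to P$ by
$\lambda_l(a\otimes\theta_I)=\lambda_l(a)\theta_I$. Using \eqref{levels},
define $\sigma_j:H\to P$ to be $\lambda_l$ on $K_l$, to be $\lambda_j$ on
$E_j$, and for $e=\sum a_I\otimes\theta_I\in K_l$ put
$$
\sigma_j(\partial_le)=\sum\delta_l(a_I)\cup\theta_I
=-h^{-p^l}\,\hb\lambda_l(e).
$$
Extend $\sigma_j$ to $H[[h]]$ by linearity. Let $J\subset P^1$ be the
submodule of cochains vanishing on $S$.

\begin{lemma}\label{sigma}
\begin{enumerate}
\item[\rm(i)] For $\eta\in H$, the reduction of $\sigma_j(\eta)$ modulo $h$ is
a cocycle representing $\eta$.
\item[\rm(ii)] The cochains in $\sigma_j(H^2)$ restrict to zero on $S$.
\item[\rm(iii)] $\hb\sigma_j(H^2)\subset\sigma_j(H^3[[h]])+h^{p^j}P^3$.
\item[\rm(iv)] For every $n$ and all sufficiently large $j$, we have
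$(\sigma_{j+1}-\sigma_j)(H^2)\subset\hb J+h^nP^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three claims are immediate from the definition. For (iv), note
that $\sigma_j$ and $\sigma_{j+1}$ can differ only on $E_{j+1}$ and on
$\partial_jK_j$. On $E_{j+1}$ they agree modulo $h^n$ by
Lemma~\ref{approx}. Let $e=\sum a_m\otimes\theta_m\in K_j$, and write
$\partial_j(a_m)=\sum_ic_{im}\theta_i$. By the same Lemma, modulo $h^n$ we
have
$$
\sigma_{j+1}(\partial_je)=\sum_{i,m}\tau(c_{im})\,\theta_i\cup\theta_m,
\qquad
\sigma_j(\partial_je)=\sum_{i<m}\tau(c_{im}-c_{mi})\,\theta_i\cup\theta_m.
$$
Since $p>2$, the difference is a combination of the cochains
$$
\theta_i\cup\theta_m+\theta_m\cup\theta_i=-\hb(\theta_i\circ\theta_m),
$$
with coefficients in $S$ which are central modulo $h^n$. It remains to
notice that $\theta_i\circ\theta_m$ vanishes on $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vanish}]
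Choose a complement $W^n\subset\overline P{}^n$ to the cocycles. By
Lemma~\ref{sigma}~(i), the map
\begin{equation}\label{dec}
W^{n-1}[[h]]\oplus H^n[[h]]\oplus W^n[[h]]\to P^n,\qquad
(\varphi,\eta,\psi)\mapsto\hb\varphi+\sigma_j\eta+\psi,
\end{equation}
is an isomorphism modulo $h$, hence an isomorphism. Consider any
expression
\begin{equation}\label{expr}
c=\hb\varphi_j+\sigma_j\eta_j+\psi_j,\qquad
\varphi_j\in P^1,\quad\eta_j\in H^2[[h]],\quad\psi_j\in W^2[[h]].
\end{equation}
Since $\hb c=0$, Lemma~\ref{sigma}~(iii) gives
$\hb\psi_j\in\sigma_j(H^3[[h]])+h^{p^j}P^3$. By \eqref{dec} for $n=3$, it
follows that $\psi_j$ is divisible by $h^{p^j}$. By Lemma~\ref{sigma}~(ii),
\begin{equation}\label{restr}
c|_S=\hb(\varphi_j|_S)\mod h^{p^j}.
\end{equation}

We now choose the expressions \eqref{expr} inductively, so that
$\varphi_j|_S$ converge. Fix integers $0\leq n_j\leq p^j$ tending to infinity
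such that the inclusion of Lemma~\ref{sigma}~(iv) holds for $j$ with
$n=n_j$. Given \eqref{expr} for $j$, we obtain
$$
c=\hb(\varphi_j+\iota)+\sigma_{j+1}\eta_j+h^{n_j}\rho,\qquad
\iota\in J,\quad\rho\in P^2.
$$
Decompose $\rho$ by \eqref{dec} for $j+1$. This gives \eqref{expr} for
$j+1$, with $\varphi_{j+1}=\varphi_j+\iota\bmod h^{n_j}$. Therefore
$\varphi_j|_S$ converge to a cochain $\varphi$ on $S$, and
$c|_S=\hb\varphi$ by \eqref{restr}.
\end{proof}

\subsection{Descent.}\label{descent.sub}

\begin{proof}[Proof of Theorem~\ref{descent}]
By Proposition~\ref{darboux} and Theorem~\ref{local}, we may assume that
$S=D_0$ as above. Let $\partial_h$ be the termwise derivative on
$D=A[[h]]$; it preserves $S=A^p[[h]]$. The cochain
$$
c(a,b)=\partial_h(ab)-\partial_h(a)b-a\,\partial_h(b)
$$
is a $k[[h]]$-bilinear cocycle of degree $0$. By
Proposition~\ref{vanish}, $c|_S=\hb\varphi$ for a $k[[h]]$-linear map
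$\varphi:S\to S$. Then $\nabla=\partial_h+\varphi$ is a derivation of $S$
with $\nabla(h)=1$.

The derivation $h\nabla$ acts on $h^mS/h^{m+1}S$ as multiplication by $m$.
Therefore every $S/h^n$ is the direct sum of generalized eigenspaces for
$h\nabla$, with eigenvalues in $\Z/p\Z$. Let $S^0\subset S$ be the limit of
the generalized eigenspaces with eigenvalue $0$. Since $h\nabla$ is a
$k[[h^p]]$-linear derivation, $S^0$ is a closed $k[[h^p]]$-subalgebra. Its
associated graded algebra for the filtration induced from $S$ is
$A^p[h^p]\subset A^p[h]$. Hence
$$
S=\bigoplus_{0\leq i<p}h^iS^0=S^0\otimes_{k[[h^p]]}k[[h]].
$$

To compute the commutator, lift $x_i$ to a homogeneous element of $D$, and
keep the notation $X_i=x_i^p\in S$. Conjugation by $x_i$ preserves $S$ and
acts on it as $1+h^pT_i$. Modulo $h$, $T_i$ is the derivation
$s\mapsto-V_s(x_i)/x_i$ of $A^p$, so that $T_i(X_j)=\pi_{ij}^pX_j$ by
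\eqref{Hp}. Conjugation by $X_i$ is $1+h^{p^2}T_i^p$. Modulo $h$, $T_i$
annihilates $\pi_{ij}^p\in A^{p^2}$, and therefore
$$
[X_i,X_j]=h^{p^2}\pi_{ij}^{p^2}X_iX_j\mod h^{p^2+1}.
$$
The leading term of the commutator in $S$ is a bivector field on $X'$, and
it is determined by its values on the $X_i$. Thus it has order $p^2$ and is
non-degenerate.
\end{proof}

\section{Global theory and the counterexample.}

\subsection{Gluing.}\label{global.sub}

\begin{proof}[Proof of Theorem~\ref{global}]
(i) Fix a symplectic splitting $\xi$. For $m\geq p$, let $\mathcal F_m$ be the
\'etale sheaf of those subalgebras in $\calo_h/h^m$ which are locally
reductions of Frobenius subalgebras with splitting $\xi$. By
Theorem~\ref{local}, any such Frobenius subalgebra is locally the part of
degree $0$ for a grading as in Proposition~\ref{grading}, so that
Lemma~\ref{compare} applies to it. The Lemma shows that $\mathcal F_p$ has
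exactly one section. It also shows that the liftings of a section of
$\mathcal F_m$ to $\mathcal F_{m+1}$ form a torsor over $\calo_X/\calo_X^p$;
the action is globally defined, since the fields $V_s$ depend only on $\xi$.

The sheaf $\calo_X/\calo_X^p$ is coherent on $X'$, so its \'etale and
Zariski cohomology agree. Thus liftings exist if $H^1$ vanishes, and they
are unique if $H^0$ vanishes. By \'etale descent, a compatible system of
sections of the $\mathcal F_m$ is a compatible system of Zariski subsheaves
of algebras in $\calo_h/h^m$, with associated graded sheaves
$\calo_X^p[h]/h^m$. Its limit is a Frobenius subalgebra. The splitting of
this subalgebra is $\xi$, because it is determined by the reduction modulo
$h^p$.

(ii) We use \cite[Theorem 2]{MS}: a smooth projective variety with trivial
canonical bundle has a Galois \'etale cover by an ordinary abelian variety
if and only if $C:Z^1\to\Omega^1_{X'}$ has an $\calo_X^p$-linear section. If
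a Frobenius subalgebra $S$ exists, then $\xi_S$ is such a section.

Conversely, let $Y\to X$ be a Galois \'etale cover by an ordinary abelian
variety. The Frobenius map is bijective on $H^i(Y,\calo_Y)$ for all $i$, so
that the sheaf $B^1\cong\calo_Y/\calo_Y^p$ has no cohomology. The Cartier
operator is bijective on invariant $1$-forms, and its inverse defines a
splitting. This splitting is symplectic, since the pullback of $\Omega$ is
an invariant form. It is the only splitting, since $\Omega^1_{Y'}$ is
trivial and $H^0(Y,B^1)=0$. By (i), the pullback of $\calo_h$ to $Y$
contains exactly one Frobenius subalgebra. It is therefore
Galois-invariant and comes from a unique Frobenius subalgebra on $X$.
\end{proof}

\subsection{The counterexample.}\label{counter.sub}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $U_h$ be the $k[h]$-algebra generated by $\g$ with the relations
$ab-ba=h[a,b]_\g$. It is graded, with $\g$ and $h$ in degree $1$. Its
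completion $D$ with respect to the degree is the induced quantization of
the formal neighborhood of $0\in\g^*$. By base change, it suffices to show
that $D$ has no Frobenius subalgebra. Assume that $S$ is one.

Let $y_\alpha$ be a basis of $\g$ which contains the generators
$y_1,y_2,y_3$. Choose $s_\alpha=y_\alpha^p+h^{p-1}b_\alpha\in S$. Subtracting
a scalar multiple of $h^{p-1}$, we may assume that the term of lowest
degree in $s_\alpha$ is
$$
\bar s_\alpha=y_\alpha^p+h^{p-1}a_\alpha,\qquad a_\alpha\in\g.
$$
By condition (a), every element of $S$ is a formal series in ordered
monomials in $h$ and the $s_\alpha$. Ordered monomials in $h$ and the
$\bar s_\alpha$ are linearly independent, so the lowest term of an element
of $S$ is a combination of them. In particular, it cannot be a non-zero
element of $\g$.

Now, $[\bar s_\alpha,\bar s_\beta]=h^{2p-1}z$ for some $z\in\g$. By
\eqref{est}, the element $h^{1-2p}[s_\alpha,s_\beta]$ lies in $S$, and it
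equals $z$ plus terms of higher degree. Hence $z=0$. Setting $h=1$, we see
that the elements $y_\alpha^p+a_\alpha$ commute in the enveloping algebra
$U(\g)$.

Write $\g=L/L_{>2p}$, where $L$ is the free Lie algebra on $y_1,y_2,y_3$,
graded by length. Lift $a_1,a_2,a_3$ to $L$, and consider the elements
$u_i=y_i^p+a_i$ in the free associative algebra $U(L)$. Their commutators
lie in $L$ and vanish in $\g$, so they lie in $L_{>2p}$. Every non-trivial
linear combination of the $u_i$ has a non-zero component of length $p$, as
one sees by passing to the commutative quotient. Therefore the lowest
terms of these combinations span a three-dimensional space, with a
homogeneous basis $f_1,f_2,f_3$ of lengths at most $p$. The $f_i$ commute,
because their commutators have length at most $2p$. Those of length less
than $p$ lie in $L$.

In a free associative algebra, two commuting non-zero homogeneous elements
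of the same length are proportional. Thus at most one of the $f_i$ has
length $p$, and two of them, say $f_1$ and $f_2$, lie in $L$. If their
lengths are $l_1$ and $l_2$, then $f_1^{l_2}$ and $f_2^{l_1}$ are
proportional. Since $f_1$ and $f_2$ are linearly independent, this
contradicts the Poincar\'e-Birkhoff-Witt Theorem.
\end{proof}

\end{document}
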